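\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, indentfirst}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\N^{\N}}
\newcommand{\symN}{\mathrm{Sym}(\N)}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\rt}{\mathfrak{r}}
\newcommand{\lt}{\mathfrak{l}}
\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\code}[1]{\langle #1\rangle}

\begin{document}

\title{Second countable topologies on the\\ full transformation monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Mesyan, Mitchell, and P\'eresse that a Polish topology making composition on $\NN$ separately continuous must be the pointwise topology. The proof rests on one explicit construction on the binary tree, and uses neither the symmetric group nor descriptive set theory. It applies to all second countable $T_1$ topologies. We also show that for second countable Hausdorff topologies it suffices to assume that right multiplications are continuous, and we recover the automatic continuity of $\NN$.
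\end{abstract}

\section{Introduction}

Recall that a topology is \emph{Polish} if it is separable and is induced by a complete metric. For a number of familiar groups and semigroups, only one Polish topology is compatible with the algebraic structure. We first review what is known about the symmetric group $\symN$ and the monoid $\NN$ of all self-maps of $\N=\{0,1,2,\dots\}$, with attention to the methods used.

Gaughan~\cite{Gaughan} proved that the topology of pointwise convergence is the least Hausdorff group topology on $\symN$, and Kechris and Rosendal~\cite[Theorem 6.26]{KR} proved that this group has no other nontrivial separable group topology. The corresponding result for $\NN$ is due to Mesyan, Mitchell, and P\'eresse~\cite[Theorem 3.4]{MMP}: if all left and right multiplications on $\NN$ are continuous in a Polish topology $\T$, then $\T$ is the pointwise topology $\P$. The inclusion $\P\subseteq\T$ takes a few lines, and the difficulty lies in the reverse inclusion. For that, they observe that $\symN$ is a $G_\delta$ set, and therefore a Polish subspace, with respect to $\T$. A theorem of Montgomery~\cite{Montgomery} makes this subspace a topological group, and the theorem of Kechris and Rosendal identifies its topology. A factorisation $\NN=g_1\symN g_2$ then carries the conclusion back to the monoid.

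Elliott, Jonu\v{s}as, Mesyan, Mitchell, Morayne, and P\'eresse~\cite{EJMMMP} developed the last step into a general method, called property $\mathbf{X}$. Starting again from $\symN$, they showed that $\NN$ has \emph{automatic continuity}, meaning that all its homomorphisms into second countable topological semigroups are continuous. Consequently $\P$ is the only second countable $T_1$ topology that makes composition jointly continuous; see also~\cite{Elliott} and the survey~\cite{MP}. More recently, Bardyla and Elliott~\cite{BE} introduced a method for proving that a Polish semigroup topology is maximal which does not need a large group of units. It relies instead on Baire category, and on the theorem that comparable Polish topologies have the same Borel sets.

The aim of this paper is to prove the theorem of Mesyan, Mitchell, and P\'eresse without any of these tools. We exhibit a subset of $\NN$ of cardinality $2^{\aleph_0}$, indexed by the branches of the binary tree, which becomes discrete as soon as a single set outside $\P$ is open (Proposition~\ref{upper}). No second countable space has such a subspace, and so the difficult inclusion follows at once.

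Section~\ref{basics} fixes notation. Section~\ref{pointwise} contains the whole proof, which assumes no earlier results and gives the theorem with ``Polish'' weakened to ``second countable and $T_1$'' (Theorem~\ref{main}). In Section~\ref{one-sided}, which is not needed for that proof, we draw two further consequences from Proposition~\ref{upper} and discuss the hypotheses.

Two ingredients of the proof are borrowed. The argument for the easy inclusion (Lemma~\ref{lower}) is that of~\cite[Theorem 3.1]{MMP}, and we give it in full. Also, numbering the nodes of the binary tree and taking its branches is the classical way to obtain $2^{\aleph_0}$ almost disjoint subsets of $\N$. It has been applied to transformation semigroups, for a different purpose, in~\cite[Section 4]{MMMP}. We have not found Proposition~\ref{upper}, or its proof, in the literature.

\section{Semitopological semigroups}\label{basics}

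For an element $g$ of a semigroup $S$, let $\rt_g,\lt_g:S\to S$ be the maps $h\mapsto hg$ and $h\mapsto gh$, respectively. Given a topology on $S$, we call $S$ \emph{right semitopological} if every $\rt_g$ is continuous, and \emph{semitopological} if in addition every $\lt_g$ is continuous. Both conditions hold whenever multiplication is jointly continuous.

A space is $T_1$ if its points are closed, and \emph{second countable} if it has a countable base. Polish spaces have both properties. A subset $D$ of a space is \emph{discrete} if each $d\in D$ lies in an open set containing no other point of $D$. These open sets can be taken from any given base, and they are pairwise distinct. Hence a discrete subset of a second countable space is countable.

We write functions to the right of their arguments, so that $(n)fg=((n)f)g$ for $f,g\in\NN$. The \emph{pointwise topology} $\P$ on $\NN$ is generated by the sets
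$$[\alpha:\beta]=\set{h\in\NN}{(\alpha)h=\beta}\qquad(\alpha,\beta\in\N).$$
Thus $U\in\P$ if and only if for each $f\in U$ there is an $m\in\N$ such that $U$ contains every function agreeing with $f$ on $\{0,\dots,m\}$. This topology is Polish, being that of a countable product of countable discrete spaces. It makes composition jointly continuous, since if $fg\in[\alpha:\beta]$ and $\gamma=(\alpha)f$, then $[\alpha:\gamma]$ and $[\gamma:\beta]$ are neighbourhoods of $f$ and $g$ whose product lies in $[\alpha:\beta]$.

\section{The pointwise topology}\label{pointwise}

We start with the easy inclusion. For $\alpha,\beta\in\N$, let $c_\alpha\in\NN$ be the constant function with value $\alpha$, and let $e_\beta\in\NN$ send $\beta$ to $1$ and all other points to $0$.

\begin{lem}[Mesyan, Mitchell, and P\'eresse]\label{lower}
Let $\T$ be a $T_1$ topology in which $\NN$ is semitopological. Then $\P\subseteq\T$.
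\end{lem}

\begin{proof}
The $\T$-continuous map $h\mapsto c_\alpha he_\beta$ takes the value $c_1$ on $[\alpha:\beta]$ and the value $c_0$ elsewhere. So $[\alpha:\beta]$ is the preimage of the open set $\NN\setminus\{c_0\}$.
\end{proof}

The next result gives the other inclusion. The idea is to use functions whose value at $n$ records the first $n$ terms of a binary sequence. From that value alone, a right multiplier can tell whether the sequence has already departed from a given branch of the tree, and if so, where.

\begin{prop}\label{upper}
Let $\T$ be a topology in which $\NN$ is right semitopological. If $\T\not\subseteq\P$, then $\NN$ has a subset of cardinality $2^{\aleph_0}$ that is discrete in $\T$.
\end{prop}

\begin{proof}
Fix a bijection $w\mapsto\code{w}$ from the set of finite binary words, including the empty word, onto $\N$. For each infinite binary sequence $x$, let $x|_n$ denote its prefix of length $n$, and define $s_x\in\NN$ by
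$$(n)s_x=\code{x|_n}.$$
Distinct sequences give distinct functions, so the set $D$ of all the $s_x$ has cardinality $2^{\aleph_0}$. We show that $D$ is discrete.

Let $U\in\T\setminus\P$. Then there are $f\in U$ and $f_0,f_1,\ldots\in\NN\setminus U$ such that $f_m$ agrees with $f$ on $\{0,\dots,m\}$, for each $m$. Fix an infinite binary sequence $x$, and define $g\in\NN$ as follows. If $w$ is a word of length $n$, and the longest common prefix of $w$ and $x$ has length $m$, then
$$(\code{w})g=\begin{cases}(n)f&\text{if } m=n,\\ (n)f_m&\text{if } m<n.\end{cases}$$
The first case gives $s_xg=f\in U$. Now let $y\neq x$ be another infinite binary sequence, and let $m$ be the length of the longest common prefix of $x$ and $y$. If $n\leq m$, then $y|_n$ is a prefix of $x$, and so $(n)s_yg=(n)f=(n)f_m$. If $n>m$, then the second case gives $(n)s_yg=(n)f_m$. Hence $s_yg=f_m\notin U$.

Therefore the open set $(U)\rt_g^{-1}$ contains $s_x$ and no other point of $D$.
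\end{proof}

We can now deduce the main result, whose final assertion is~\cite[Theorem 3.4]{MMP}.

\begin{theorem}\label{main}
Let $\Omega$ be countably infinite. Then $\Omega^\Omega$ is semitopological in exactly one second countable $T_1$ topology, namely the pointwise topology. In particular, this is the only Polish topology in which $\Omega^\Omega$ is semitopological.
\end{theorem}

\begin{proof}
We may take $\Omega=\N$. We saw in Section~\ref{basics} that $\P$ is Polish and makes $\NN$ semitopological. Let $\T$ be any second countable $T_1$ topology in which $\NN$ is semitopological. Then $\P\subseteq\T$, by Lemma~\ref{lower}. Since every subset that is discrete in $\T$ is countable, $\T\subseteq\P$, by Proposition~\ref{upper}.
\end{proof}

\section{One-sided continuity}\label{one-sided}

Proposition~\ref{upper} involves no separation axiom and no left multiplication. It therefore yields the automatic continuity theorem for $\NN$ of~\cite{EJMMMP}, under a weaker assumption on the target.

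\begin{cor}
Let $S$ be a second countable right semitopological semigroup. Then every homomorphism $\phi:\NN\to S$ is continuous with respect to $\P$.
\end{cor}

\begin{proof}
The sets $(V)\phi^{-1}$, with $V$ open in $S$, form a second countable topology $\T$ on $\NN$. Each $\rt_g$ is continuous in $\T$, because
$$\big((V)\phi^{-1}\big)\rt_g^{-1}=\big((V)\rt_{(g)\phi}^{-1}\big)\phi^{-1}.$$
So $\T\subseteq\P$, by Proposition~\ref{upper}, which says that $\phi$ is continuous.
\end{proof}

For Hausdorff topologies, a standard compactness argument removes left multiplication from the uniqueness theorem as well.

\begin{theorem}\label{right}
Let $\T$ be a Hausdorff topology in which $\NN$ is right semitopological. Suppose that $\T$ is second countable, or merely that no subset of cardinality $2^{\aleph_0}$ is discrete in $\T$. Then $\T=\P$.
\end{theorem}

\begin{proof}
Proposition~\ref{upper} gives $\T\subseteq\P$. Let $\alpha,\beta\in\N$. The set
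$$K=\set{h\in\NN}{(\N)h\subseteq\{0,1\}\text{ and }(\alpha)h=0}$$
is a product of finite sets, and so it is compact in $\P$. It is therefore compact in the coarser topology $\T$, and hence closed in $\T$, since $\T$ is Hausdorff. Thus $[\alpha:\beta]=(\NN\setminus K)\rt_{e_\beta}^{-1}\in\T$, and $\P\subseteq\T$.
\end{proof}

Second countability cannot be replaced by separability in Theorems~\ref{main} and~\ref{right}, since~\cite[Proposition 5.1]{MMP} provides a separable Hausdorff topology on $\NN$ that strictly contains $\P$ and makes composition jointly continuous. The following example shows that the choice of side in Theorem~\ref{right} also matters.

\begin{eg}
Give $\N$ the compact metrisable topology in which the points $1,2,3,\dots$ are isolated and converge to $0$, and let $\T$ be the product topology on $\NN$. Then $\T$ is compact and metrisable, and hence Polish. It differs from $\P$, which is not compact. Nevertheless every $\lt_g$ is continuous in $\T$, because coordinate $n$ of $gh$ is coordinate $(n)g$ of $h$. \hfill\qedsymbol
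\end{eg}

The function $g$ in the proof of Proposition~\ref{upper} need not preserve any structure on $\N$, even when $f$ and all the $f_m$ do. So the argument does not apply as it stands to other endomorphism monoids. In particular, it does not settle the following question, whose answer is recorded as unknown in~\cite{BE}.

\begin{question}
Does the monoid of order-preserving self-maps of $\N$ with infinite image, under the pointwise topology, have automatic continuity?
\end{question}

\begin{thebibliography}{9}

\bibitem{BE} S.\ Bardyla and L.\ Elliott, \emph{Polish topologies on endomorphism monoids of linear orders}, arXiv:2605.26906 (2026).

\bibitem{Elliott} L.\ Elliott, \emph{On constructing topology from algebra}, arXiv:2601.13279 (2026).

\bibitem{EJMMMP} L.\ Elliott, J.\ Jonu\v{s}as, Z.\ Mesyan, J.\ D.\ Mitchell, M.\ Morayne, and Y.\ P\'eresse, \emph{Automatic continuity, unique Polish topologies, and Zariski topologies on monoids and clones}, Trans.\ Amer.\ Math.\ Soc.\ (2023); arXiv:1912.07029.

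\bibitem{Gaughan} E.\ D.\ Gaughan, \emph{Topological group structures of infinite symmetric groups}, Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.\ \textbf{58} (1967), 907--910.

\bibitem{KR} A.\ S.\ Kechris and C.\ Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc.\ London Math.\ Soc.\ (3) \textbf{94} (2007), 302--350.

\bibitem{MP} P.\ Marimon and M.\ Pinsker, \emph{A guide to topological reconstruction on endomorphism monoids and polymorphism clones}, arXiv:2512.01086 (2025).

\bibitem{MMMP} Z.\ Mesyan, J.\ D.\ Mitchell, M.\ Morayne, and Y.\ P\'eresse, \emph{The Bergman--Shelah preorder on transformation semigroups}, arXiv:1109.2706 (2011).

\bibitem{MMP} Z.\ Mesyan, J.\ D.\ Mitchell, and Y.\ P\'eresse, \emph{Topological transformation monoids}, arXiv:1809.04590 (2018).

\bibitem{Montgomery} D.\ Montgomery, \emph{Continuity in topological groups}, Bull.\ Amer.\ Math.\ Soc.\ \textbf{42} (1936), 879--882.

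\end{thebibliography}

\end{document}
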